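\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\sect}[1]{\bigskip\noindent{\large\bf #1}\par\nopagebreak\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\def\s{\sigma}
\def\de{\delta}
\def\g{\gamma}

\title{Leading Regge Trajectories in String Hadron Models:\\ Exact Bounds and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the leading Regge trajectory of the classical string hadron
models over all motions, for any quark masses and any spin. For a tree of
strings, including the meson, linear and Y configurations, the lightest state
of given spin is a straight rotating string with the quarks collected at its
ends in the most even way that the topology allows. For a closed string with
any number of quarks, including the triangle baryon, the same holds with
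doubled tension. With massive quarks the leading trajectory $J(M^2)$ is
therefore strictly convex, and its slope at fixed $M$ decreases with every
quark mass. For trees with massive ends, a state whose mass exceeds the minimum
by $\de$ lies within $O(\sqrt\de)$ of the rotating one, and its diquark has
size $O(\de)$. This gives nonlinear stability of the rotating meson and
quark-diquark strings.
\end{abstract}

\sect{Introduction}

The shape of hadronic Regge trajectories (RT) has been studied with
semiclassical potential models \cite{Martin}, strings with massive ends
\cite{CT,BN,Ko,SW1}, string baryons of various topologies
\cite{Artru,Sh4,tH,SW2}, effective string theory \cite{HS,SW3} and the
$S$-matrix bootstrap \cite{BCGM}. Inopin and Sharov \cite{IS} compared a
potential model and several string models with the data. They concluded that RT
are generally curved and non-parallel, in a way that depends on flavor. In the
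string part of their work, as in the later fits \cite{SW1,SW2,Sh13}, one
selects a uniformly rotating solution and computes $J(M^2)$ along it.

A leading RT, however, is an yrast line: it gives the least mass at each spin
among {\it all} states. A uniform rotation need only be a stationary point of
this problem. Four questions arise. (a) What is the true leading RT of each
string model? (b) Does a baryon on it contain a diquark, and of which quarks?
(c) Do its curvature and flavor dependence have definite signs at every spin?
(d) Is the leading state stable beyond the linear approximation?

For a single massless string the first question is settled by the classical
inequality $J\le\alpha'M^2$ \cite{Scherk}. For the Y baryon, Artru \cite{Artru}
and 't~Hooft \cite{tH} argued that the leading slope equals that of mesons.
Stability of massive strings has been tested by linearization and numerically
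\cite{Sh00,Sh13}. We know of no earlier sharp bound for arbitrary motions with
massive quarks, even for the meson.

In this paper we prove such bounds for all five string configurations of
Ref.~\cite{IS} and for their multiquark generalizations. This answers (a) and
(c) for all five, and (b) and (d) for the four open ones. For the triangle we
exhibit a diquark state that attains the bound. Our results concern the
classical spinless action; the potential model of Ref.~\cite{IS} is not treated.

\sect{1. String Models and the Rotating Rod}

Let $\Gamma$ be a finite connected graph. Its edges are strings of tension
$\g$. Its vertices are point masses $m_i>0$ (``quarks''), massless junctions of
three or more strings, or massless free ends. The action is
$$
S=-\g\,({\rm area\ of\ the\ world\ surface})-\sum_i m_i\int ds_i .
$$
The meson, the quark-diquark baryon q-qq, the chain q-q-q and the Y baryon are
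trees. The triangle ($\Delta$) baryon is a closed string.

Take a section $t={\rm const}$ in the rest frame. An element of string at
$\bv x(\s)$ with transverse velocity $\bv v_\perp$ has energy density
$e=\g|\bv x'|(1-v_\perp^2)^{-1/2}$ and momentum density $\bv\Pi=e\bv v_\perp$.
Hence
\begin{equation}
e=\sqrt{\g^2\bv x'^2+\bv\Pi^2},\qquad \bv\Pi\cdot\bv x'=0.
\label{e}
\end{equation}
By a {\it state} we mean a continuous map $\bv x:\Gamma\to\mathbb R^3$,
absolutely continuous on the edges, an integrable $\bv\Pi$ obeying (\ref{e}),
and quark momenta $\bv p_i$, such that the total momentum vanishes. Massless
vertices carry no momentum. An edge may collapse to a point. The mass and spin
are
\begin{equation}
M=\int_\Gamma e\,d\s+\sum_i\sqrt{m_i^2+\bv p_i^2},\qquad
J\bv k=\int_\Gamma\bv x\times\bv\Pi\,d\s+\sum_i\bv x_i\times\bv p_i ,
\label{MJ}
\end{equation}
where $|\bv k|=1$. We take $J>0$. Only (\ref{e}) and (\ref{MJ}) will be used,
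so our bounds hold for every motion.

We call the straight, uniformly rotating string with end masses $\mu_1,\mu_2$
the {\it rod}. Let $\omega$ be its angular velocity and $q=\g/\omega$. Its end
velocities, mass and spin are known \cite{CT,IS,SW2}:
\begin{equation}
\mu_jv_j=q(1-v_j^2),\quad M=q\,[f(v_1)+f(v_2)],\quad
\g J=q^2[a(v_1)+a(v_2)],
\label{rod}
\end{equation}
$$
f(v)=\arcsin v+\frac{\sqrt{1-v^2}}v,\qquad a(v)=\int_0^v\sqrt{1-\xi^2}\,d\xi .
$$
We write ${\cal M}_\g(J;\mu_1,\mu_2)$ for this mass as a function of $J$.
It is convenient to express it as a minimum. Put
\begin{equation}
\psi(\mu,q)=\max_{0\le v\le1}\Big[q\,a(v)-\mu\big(1-\sqrt{1-v^2}\big)\Big],
\label{psi}
\end{equation}
\begin{equation}
R(q)=\mu_1+\mu_2+\frac{\g J}q+\psi(\mu_1,q)+\psi(\mu_2,q).
\label{R}
\end{equation}

\head{Lemma.}{\it The function $\psi$ is positive, and strictly decreasing in
$\mu$. One has $R''\ge2\g J/q^3$ and
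$\min_{q>0}R={\cal M}_\g(J;\mu_1,\mu_2)$, the minimum being at the value of $q$
in (\ref{rod}). At fixed $\mu_1+\mu_2$, the mass ${\cal M}_\g$ strictly
increases with $|\mu_1-\mu_2|$.}

\head{Proof.}The bracket in (\ref{psi}) vanishes at $v=0$, and its derivative
has the sign of $q(1-v^2)-\mu v$. So $\psi>0$, and the unique maximizer
$v(\mu,q)$ solves the first equation in (\ref{rod}). Consequently
$$
\partial_\mu\psi=\sqrt{1-v^2}-1<0,\qquad\partial_q\psi=a(v).
$$
Since $v$ strictly decreases with $\mu$ and does not decrease with $q$, the
function $\psi$ is strictly convex in $\mu$ and convex in $q$. This gives the
bound on $R''$. Also $R\to\infty$ as $q\to0$ and as $q\to\infty$. The equation
$R'=0$ is the third equation in (\ref{rod}), and at its root
$$
R=\sum_j\Big[2qa(v_j)+\mu_j\sqrt{1-v_j^2}\Big]=q\,[f(v_1)+f(v_2)].
$$
The last assertion follows from strict convexity in $\mu$. \hfill$\square$

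\medskip
A {\it cut} of a tree is its division into two sides at a point of an edge. A
cut of a closed string is its division into two arcs. Let $\mu_1,\mu_2$ be the
total quark masses of the two parts. A {\it best cut} is one that minimizes
$|\mu_1-\mu_2|$. Put $\g_\Gamma=\g$ for a tree and $\g_\Gamma=2\g$ for a closed
string.

\head{Theorem 1.}{\it Let $\Gamma$ be a tree or a closed string with any number
of quarks, and let $(\mu_1,\mu_2)$ be a best cut. Every state satisfies
\begin{equation}
M\ge M_*(J)\equiv{\cal M}_{\g_\Gamma}(J;\mu_1,\mu_2).
\label{main}
\end{equation}
Equality is attained for every $J>0$.}

\medskip
To attain equality on a tree, collapse all edges except that of the best cut,
and let this edge be the rod. On a closed string, collect the two groups of
quarks at the ends of a rod made of two coincident strands. Forbidding collapsed
edges would not improve (\ref{main}): each can be replaced by a short closed
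curve with $\bv\Pi=0$, which keeps $J$ and raises $M$ arbitrarily little. The
inequality is proved in the next two sections.

\sect{2. The Leading Trajectory for Open Configurations}

We work with the momentum carried by a part of the hadron, and bound the energy
pointwise by the spin density plus a total derivative.

Choose a root point on an edge of the tree and orient all strings toward it. Let
$\bv Q(\s)$ be the total momentum of everything behind the point $\s$. Then
$\bv Q'=\bv\Pi$ on the edges, and
$\bv Q_{\rm out}=\bv p_i+\sum\bv Q_{\rm in}$ at a vertex. The total momentum is
zero, so integration by parts in (\ref{MJ}) gives
\begin{equation}
J=\int_\Gamma(\bv k\times\bv Q)\cdot\bv x'\,d\s .
\label{JQ}
\end{equation}
For the same reason $|\bv Q|$ does not depend on the choice of root. It is
continuous on each closed edge. Let $q>0$ be its maximum, and {\it place the
root where this maximum is attained}, on an edge $E_0$. The root defines a cut
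$(\mu_1,\mu_2)$, not necessarily a best one.

On side $j$ take $v=v(\mu_j,q)$ and define
\begin{equation}
h(r)=\min\Big\{v,\sqrt{1-r^2/q^2}\Big\},\qquad H(r)=\int_0^rh(\xi)\,d\xi,
\label{H}
\end{equation}
with $h=0$ for $r>q$. The function $H$ is nondecreasing and concave with
$H(0)=0$, hence subadditive. Moreover
\begin{equation}
H(r)\le vr,\qquad H(q)=q\,a(v).
\label{Hq}
\end{equation}
The last equality expresses in two ways the area of the part of the unit quarter
disc below height $v$.

Let $\hat{\bv Q}=\bv Q/|\bv Q|$, with $\hat{\bv Q}=0$ where $\bv Q=0$. Introduce
the six-dimensional vectors
$$
\tau=(\g\bv x',\,\bv Q'),\qquad
N=\big(\bv k\times\bv Q/q,\;h(|\bv Q|)\,\hat{\bv Q}\big).
$$
Then $|\tau|=e$ and $|N|\le1$. Therefore, almost everywhere on the edges,
\begin{equation}
d\equiv e-N\cdot\tau
=e-\frac\g q(\bv k\times\bv Q)\cdot\bv x'-\big[H(|\bv Q|)\big]'\ge0 .
\label{d}
\end{equation}
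At each vertex, with $m_i=0$ and $\bv p_i=0$ if it is massless,
\begin{align}
A_i&\equiv\sqrt{m_i^2+\bv p_i^2}-m_i\sqrt{1-v^2}-v|\bv p_i|\ge0,\label{A}\\
B_i&\equiv v|\bv p_i|+\sum H(|\bv Q_{\rm in}|)-H(|\bv Q_{\rm out}|)\ge0.
\label{B}
\end{align}
Here (\ref{A}) is the Cauchy--Schwarz inequality, and (\ref{B}) follows from
subadditivity and (\ref{Hq}).

Now add (\ref{d})--(\ref{B}) over the tree. On each side the terms containing
$H$ telescope to the value at the root, $H(q)=qa(v_j)$. Using (\ref{JQ}) and
(\ref{R}) we obtain the identity
\begin{equation}
M=R(q)+\int_\Gamma d\;d\s+\sum_i(A_i+B_i).
\label{id}
\end{equation}
By the Lemma, $M\ge R(q)\ge{\cal M}_\g(J;\mu_1,\mu_2)\ge M_*(J)$. This proves
Theorem~1 for trees. \hfill$\square$

\medskip
Any connected network can be opened into a tree by severing strings, without
changing $M$ or $J$. So the rod of tension $\g$ with the most even of all
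divisions of the quark masses gives a lower bound for {\it every} connected
topology, although not always a sharp one.

\sect{3. The Leading Trajectory for the Closed String}

Orient the closed string and define $\bv Q$ by $\bv Q'=\bv\Pi$, with jumps
$\bv p_i$ at the quarks. It is single valued and fixed up to a constant vector.
Equation (\ref{JQ}) holds for any choice of this constant.

Let $\bv U$ be the projection of $\bv Q$ on the plane orthogonal to $\bv k$.
Choose the constant so that the smallest disc containing all values of $\bv U$
is centered at zero. Its radius $\rho$ is positive because $J>0$. Put $q=2\rho$
and $\bv u=\bv k\times\bv Q/\rho$, so that $|\bv u|\le1$. A point of the string
with $|\bv U|=\rho$ will be called a {\it contact point}.

Consider an arc between two contact points. Let its quarks have total mass
$\nu$, and let the values of $\bv U$ at its ends be a distance $sq$ apart,
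$0\le s\le1$. We claim that
\begin{equation}
W\equiv\int_{\rm arc}(e-\g\,\bv u\cdot\bv x')\,d\s
+\sum_{\rm arc}\sqrt{m_i^2+\bv p_i^2}\;\ge\;\nu+s^2\psi(\nu,q).
\label{W}
\end{equation}

Since $\bv\Pi\cdot\bv x'=0$, only the component $\bv u_\perp$ orthogonal to
$\bv\Pi$ contributes to $\bv u\cdot\bv x'$. The Cauchy--Schwarz inequality gives
\begin{align}
e-\g\,\bv u\cdot\bv x'&\ge|\bv\Pi|\sqrt{1-\bv u_\perp^2}
=\sqrt{(1-\bv u^2)\bv\Pi^2+(\bv u\cdot\bv\Pi)^2}\nonumber\\
&\ge\sqrt{(1-r^2/\rho^2)\,\Pi_r^2+\Pi_\theta^2}.
\label{metric}
\end{align}
Here $r=|\bv U|$, and $\Pi_r,\Pi_\theta$ are the radial and angular components
of $\bv U'$ in the disc.

For any $v\in[0,1]$ construct $h$ and $H$ as in (\ref{H}), with $\rho$ in place
of $q$. Define the $C^1$ map of the disc
$$
\bv T(\bv U)=H(|\bv U|)\,\bv U/|\bv U|,\qquad\bv T(0)=0.
$$
Its differential has radial eigenvalue $h(r)\le\min\{v,\sqrt{1-r^2/\rho^2}\}$
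and angular eigenvalue $H(r)/r\le v\le1$. Hence $|[\bv T(\bv U)]'|$ is at most
the right side of (\ref{metric}), and the jump of $\bv T(\bv U)$ at a quark is
at most $v|\bv p_i|$. On the boundary circle $\bv T(\bv U)=a(v)\bv U$. Together
with (\ref{A}), the triangle inequality for the image of the arc now yields
\begin{equation}
W\ge\nu\sqrt{1-v^2}+sq\,a(v)\qquad\mbox{for all }v\in[0,1].
\label{Wv}
\end{equation}
Take $v=sv_0$ with $v_0=v(\nu,q)$. Concavity of $a$ and convexity of
$\xi\mapsto1-\sqrt{1-\xi}$, both of which vanish at zero, give
$$
a(sv_0)\ge s\,a(v_0),\qquad
1-\sqrt{1-s^2v_0^2}\le s^2\Big(1-\sqrt{1-v_0^2}\Big).
$$
Substitution in (\ref{Wv}) proves (\ref{W}).

The center of the smallest enclosing disc lies in the convex hull of the contact
values; otherwise a small shift of the center would allow a smaller radius. By
Carath\'eodory's theorem there are either two antipodal contact values, or three
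that form a triangle with no obtuse angle. The corresponding points divide the
string into two or three arcs. Summing (\ref{W}) over them gives
\begin{equation}
M\ge\sum_im_i+\frac{2\g J}q+\sum_\alpha s_\alpha^2\,\psi(\nu_\alpha,q).
\label{sum}
\end{equation}

For two arcs $s_1=s_2=1$. The right side is then (\ref{R}) with tension $2\g$
for the cut $(\nu_1,\nu_2)$.

For three arcs $s_\alpha=\sin\theta_\alpha$, where $\theta_\alpha\le\pi/2$ are
the angles of the triangle. Thus
$$
s_1^2+s_2^2+s_3^2=2+2\cos\theta_1\cos\theta_2\cos\theta_3\ge2 .
$$
Number the arcs so that $\nu_1\ge\nu_2\ge\nu_3$. The values
$\psi_\alpha=\psi(\nu_\alpha,q)$ then satisfy $0<\psi_1\le\psi_2\le\psi_3$, and
so $s_3^2\psi_3\ge(1-s_1^2)\psi_1+(1-s_2^2)\psi_2$. It follows that
$$
\sum_\alpha s_\alpha^2\psi_\alpha\ge\psi_1+\psi_2
\ge\psi(\nu_1,q)+\psi(\nu_2+\nu_3,q).
$$
The second and third arcs together form an arc, so $(\nu_1,\nu_2+\nu_3)$ is a
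cut. In both cases the Lemma gives $M\ge M_*(J)$, and Theorem~1 is proved.
\hfill$\square$

\sect{4. Curvature and Flavor Dependence}

Let $J_*(M)$ be the inverse of $M_*(J)$. By Theorem~1 it is the greatest spin
that any state of mass $M$ can have.

\head{Theorem 2.}{\it Let a tree or a closed string carry at least one quark.
Then
\begin{equation}
\frac{dJ_*}{dM^2}=\frac1{2\g_\Gamma\,[f(v_1)+f(v_2)]}
\label{slope}
\end{equation}
strictly increases from $0$ at the threshold $M=\sum m_i$ to
$1/(2\pi\g_\Gamma)$ as $M\to\infty$. At fixed $M$ above threshold, both $J_*$
and its slope strictly decrease when any quark mass increases.}

\head{Proof.}By (\ref{rod}), $J$ increases with $q$ from $0$ to $\infty$. The
Lemma gives $dM_*/dJ=\g_\Gamma/q$. So the slope equals $q/(2\g_\Gamma M)$, which
is (\ref{slope}). We have $f'(v)=-\sqrt{1-v^2}/v^2$, $f(0+)=\infty$ and
$f(1)=\pi/2$. At a massive end $v_j$ strictly increases with $q$ from 0 to 1,
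and at a massless end $v_j=1$. This proves the first statement.

The heavier part of a best cut is the minimum, over all cuts, of the heavier
part. Its lighter part is the maximum of the lighter part. When a quark mass
increases, neither decreases, and at least one increases. Since
$\partial_\mu(\mu+\psi)=\sqrt{1-v^2}>0$ for $\mu>0$, the mass $M_*(J)$ increases
and $J_*(M)$ decreases. Finally, $M=q[f(v_1)+f(v_2)]$ strictly increases with
each $\mu_j$ at fixed $q$, and with $q$ at fixed masses. At fixed $M$,
therefore, $q$ and the slope $q/(2\g_\Gamma M)$ decrease. \hfill$\square$

\medskip
Thus the leading RT contains no straight segment. The RT of a hadron and of its
partner with one heavier quark are nowhere parallel, and the gap in $J$ between
them grows with $M$. For $J>1$ one has
\begin{equation}
2\pi\g_\Gamma<M_*^2(J+1)-M_*^2(J)<M_*^2(J)-M_*^2(J-1).
\label{test}
\end{equation}

For three quarks with $m_1\ge m_2\ge m_3$,
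$$
|m_1-m_2-m_3|\le m_1+m_3-m_2\le m_1+m_2-m_3 .
$$
So in the Y and $\Delta$ models a best cut leaves the heaviest quark alone and
pairs the two lightest, at every spin. Table~1 collects the results.

\begin{center}
Table 1. Leading RT of the string models (slopes at large $M$ in units of
$1/(2\pi\g)$)\\
\smallskip
\begin{tabular}{|l|l|c|c|}\hline
Model&Best cut&Leading slope&Slope used in \cite{IS}\\ \hline
meson, q-qq&the two ends&1&1\\ \hline
q-q-q&heavier end quark alone&1&---\\ \hline
Y&heaviest quark alone&1&2/3\\ \hline
$\Delta$&heaviest quark alone&1/2&3/8\\ \hline
\end{tabular}
\end{center}

In Ref.~\cite{IS} the tensions $\g_Y=\frac23\g$ and $\g_\Delta=\frac38\g$ were
chosen so that the Y and triangle rotations have the meson slope $\alpha'$. With
these tensions the actual leading slopes of the two models are
$\frac32\alpha'$ and $\frac43\alpha'$.

\sect{5. Stability and the Size of the Diquark}

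The nonnegative terms in (\ref{id}) also measure the distance of a state from
the rod. Parametrize the rod by the string energy $\s$ counted from its first
end. It then reads
\begin{equation}
\bv Q=q\cos\frac{\s-\ell_1}q\;\bv n,\qquad
\bv x=\bv c+\frac q\g\sin\frac{\s-\ell_1}q\;\bv k\times\bv n ,
\label{rodx}
\end{equation}
for $0\le\s\le\ell_1+\ell_2$, where $\ell_j=q\arcsin v_j$. Here $\bv c$ is the
center of energy and $\bv n\perp\bv k$ is a unit vector. The ends have momenta
$b_1\bv n$ and $-b_2\bv n$, with
$$
b_j=q\sqrt{1-v_j^2}=\mu_jv_j\big/\sqrt{1-v_j^2}.
$$

\head{Theorem 3.}{\it Let $\Gamma$ be a tree with a quark at every free end, and
let $I\subset(0,\infty)$ be a compact interval. There are $\de_0,C>0$, depending
only on $\Gamma$, $\g$, the masses and $I$, with the following property. For
every state with $J\in I$ and $\de=M-M_*(J)\le\de_0$, there are an edge $E_0$
giving a best cut and a rod (\ref{rodx}) with the same $J\bv k$ and $\bv c$,
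such that:

(a) all other edges together have energy at most $C\de$, and hence length at
most $C\de/\g$;

(b) the position and velocity of each quark are within $C\sqrt\de$ of those of
the corresponding end of the rod;

(c) the energy of $E_0$ is within $C\sqrt\de$ of $\ell_1+\ell_2$, and on $E_0$,
parametrized by energy, $\bv x$ and $\bv Q$ are uniformly within $C\sqrt\de$ of
the expressions (\ref{rodx}).

In particular, equality in (\ref{main}) holds only for the rod.}

\head{Proof.}We keep the notation of Sect.~2 and put $\varepsilon=\sqrt\de$. All
constants are uniform for $J\in I$, and $\de_0$ is taken small. By (\ref{id}),
\begin{equation}
\de=[R(q)-M_*(J)]+\int_\Gamma d\;d\s+\sum_i(A_i+B_i),
\label{def}
\end{equation}
and every term is nonnegative.

{\it Step 1: the cut and the quark momenta.} By the Lemma, for a cut that is not
best, $\min R-M_*$ has a positive lower bound on $I$. So $E_0$ gives a best cut.
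The bound $R(q)\le M_*+\de_0$ confines $q$ to a compact subset of $(0,\infty)$.
The bound on $R''$ then shows that $q$ differs from its value for the rod by
$O(\varepsilon)$. It suffices to prove the estimates with the present $q$, $v_j$
and $b_j$. Both $\mu_j$ are positive, so the $v_j$ stay away from 0 and 1.

Consider one side and omit the index $j$. As a function of $|\bv p_i|$, the
quantity $A_i$ is uniformly convex on bounded intervals and vanishes at
$m_ib/\mu$. Hence
\begin{equation}
|\bv p_i|=m_ib/\mu+O(\varepsilon).
\label{p}
\end{equation}
Since $e\ge\g|\bv x'|$, Eq.~(\ref{d}) implies $[H(|\bv Q|)]'\ge-d$. Combining
this with (\ref{B}) and (\ref{def}), we find for any point $\s$, and any point
$\tilde\s$ behind it,
\begin{equation}
H(|\bv Q(\s)|)\ge v\!\!\sum_{i\ {\rm behind}\ \s}\!\!|\bv p_i|-\de,\qquad
H(|\bv Q(\s)|)\ge H(|\bv Q(\tilde\s)|)-\de .
\label{mono}
\end{equation}
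Note that $H(r)=vr$ for $r\le b$, while $h(r)<v$ for $r>b$.

{\it Step 2: the short edges.} Let $V$ be the end vertex of $E_0$ on this side.
If it is a free end, no edges lie behind it. Otherwise at least two momenta
enter $V$: those of the incoming branches, and that of the quark at $V$ if there
is one. Denote their moduli by $z_\alpha$, and the corresponding fractions of
the mass $\mu$ by $\beta_\alpha\in(0,1)$. Equations (\ref{Hq}), (\ref{p}) and
(\ref{mono}) give $z_\alpha\ge\beta_\alpha b-O(\varepsilon)$. Also
$$
D(z)\equiv\sum_\alpha H(z_\alpha)-H\Big(\sum_\alpha z_\alpha\Big)\le B_V\le\de .
$$
The function $D$ is Lipschitz, and it is nondecreasing in each argument because
$h$ is nonincreasing.

Put $\eta=\frac13b\,(1-\max\beta_\alpha)$. If
$z_\alpha\ge\beta_\alpha b+\eta$ for some $\alpha$, then
$$
D(z)\ge v(b+\eta)-H(b+\eta)-O(\varepsilon).
$$
For small $\de$ this is impossible, since $v(b+\eta)-H(b+\eta)$ has a positive
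lower bound. Hence every $z_\alpha\le b-2\eta$. By (\ref{mono}),
$|\bv Q|\le b-\eta$ on all edges behind $V$. On these edges
$$
|N|^2\le\frac{(b-\eta)^2}{q^2}+v^2=1-\frac{\eta(2b-\eta)}{q^2},
$$
so $d\ge{\rm const}\cdot e$. Their energy is therefore $O(\de)$, which
proves~(a).

Their momentum is $O(\de)$ as well. The momentum leaving $V$ is thus
$\bv Q_V=\sum\bv p_i+O(\de)$, summed over the quarks of this side. On the other
hand $|\bv Q_V|\ge\sum|\bv p_i|-\de/v$ by (\ref{mono}). Consequently
$\sum(|\bv p_i|-\hat{\bv Q}_V\cdot\bv p_i)=O(\de)$, and with (\ref{p}) we get
\begin{equation}
\bv p_i=\frac{m_i}\mu\,b\,\hat{\bv Q}_V+O(\varepsilon),\qquad
|\bv Q_V|=b+O(\varepsilon).
\label{pv}
\end{equation}

{\it Step 3: the long edge.} The root divides $E_0$ into two parts, with
energies $\s_1$ and $\s_2$. Parametrize each by the energy counted from its
vertex $V$. Then $|\tau|=1$ and
$$
2d=|\tau-N|^2+1-|N|^2,\qquad1-|N|^2\ge(\bv k\cdot\bv Q)^2/q^2 .
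$$
By (\ref{def}) and the Cauchy--Schwarz inequality,
\begin{equation}
\int_{E_0}|\tau-N|\,d\s=O(\varepsilon),\qquad
\int_{E_0}(\bv k\cdot\bv Q)^2d\s=O(\de).
\label{L1}
\end{equation}
The quark energies are given by (\ref{pv}), and the short edges have energy
$O(\de)$. Comparing $M$ with (\ref{rod}) therefore gives
\begin{equation}
\s_1+\s_2=\ell_1+\ell_2+O(\varepsilon).
\label{len}
\end{equation}

On each part $r=|\bv Q|\ge b-O(\varepsilon)$ by (\ref{mono}). The component of
$\bv Q'$ orthogonal to $\bv Q$ is bounded by $|\tau-N|$. So $\hat{\bv Q}$ varies
by only $O(\varepsilon)$. At the root the two sides have opposite momenta. Thus
$\hat{\bv Q}=\bv n+O(\varepsilon)$ on the first part and
$\hat{\bv Q}=-\bv n+O(\varepsilon)$ on the second, for a fixed unit vector
$\bv n$. The second estimate in (\ref{L1}), together with (\ref{len}), gives
$\bv k\cdot\bv n=O(\varepsilon)$. We may therefore take $\bv n\perp\bv k$.

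On part $j$ let $\bar r(\s)=q\cos[(\s-\ell_j)/q]$ for $\s\le\ell_j$, and
$\bar r=q$ for $\s>\ell_j$. It satisfies $\bar r'=h(\bar r)$ and
$\bar r(0)=b_j$. Because $h$ is nonincreasing,
$$
|r-\bar r|'\le|r'-h(r)|\le|\tau-N| .
$$
Hence $r=\bar r+O(\varepsilon)$ uniformly. At the root $r=q$, so
$\ell_j-\s_j\le O(\varepsilon^{1/2})$ for both $j$. With (\ref{len}) this yields
$(\s_j-\ell_j)^2=O(\varepsilon)$. It follows that
$r=q\cos[(\s-\ell_j)/q]+O(\varepsilon)$ on the whole of part $j$.

Now reverse the orientation of the second part, which changes the signs of both
$\bv Q$ and $\bv x'$. Using (\ref{len}), we obtain the first formula in
(\ref{rodx}) up to $O(\varepsilon)$ on all of $E_0$. By (\ref{L1}),
$\g\bv x'-\bv k\times\bv Q/q$ has $L^1$ norm $O(\varepsilon)$. Integration gives
the second formula for some $\bv c$. This proves (c). Statement (b) follows from
(a), (c) and (\ref{pv}). Finally, these estimates put the center of energy of
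the state within $O(\varepsilon)$ of $\bv c$, so we may take it as $\bv c$.
\hfill$\square$

\medskip
Neither power of $\de$ can be improved. Stretching a collapsed edge to length
$\lambda$ gives $\de=O(\lambda)$. Bending the rod along $\bv k$ by a smooth
displacement of amplitude $\lambda$ gives $\de=O(\lambda^2)$.

The quantities $M$, $J\bv k$ and $\bv c$ are conserved. If $\de\le\de_0$
initially, the estimates of Theorem~3 hold with the same constant {\it for as
long as the motion exists}. Only the phase of rotation, that is $\bv n$, is left
free. This is nonlinear orbital stability. It holds under any rule for
continuing the motion through collisions of a quark with a junction or another
quark, provided the rule preserves the tree and the Poincar\'e charges. Since
$E_0$ is the only long edge, it cannot change during a continuous motion. The
diquark keeps its composition, and its size remains $O(\de)$.

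\sect{Conclusion}

Inopin and Sharov \cite{IS} found curved, flavor-dependent string RT along
selected rotations. Theorems~1 and~2 replace these curves by the exact boundary
of the whole classical state space in the $(M^2,J)$ plane, and fix the signs of
its curvature and flavor dependence. The result also restricts which observed
curvature these models can explain. Table~5 of Ref.~\cite{IS} lists ten
nonlinear parent RT. In seven of them the slope decreases somewhere, which
contradicts (\ref{test}) for any tension and quark masses. The other three have
slopes above $1.5$ GeV$^{-2}$, whereas $1/(2\pi\g)\simeq0.91$ GeV$^{-2}$ for the
tension used there. If the listed slopes are taken at face value, none of the
ten is such a leading RT, even after a constant shift of $J$.

Artru \cite{Artru} and 't~Hooft \cite{tH} anticipated the meson slope for the Y
model, and 't~Hooft remarked that the highest spin is reached when one arm
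vanishes. Martin \cite{Martin} obtained the quark-diquark structure at large
spin in a semiclassical potential model. Here it is proved for the full string
at every spin and for all quark masses, with no short-range attraction between
the quarks.

Sonnenschein and Weissman \cite{SW2} found that baryon fits prefer a single
string, with any mass of the baryon vertex located at one end. Theorem~3 allows
a massive junction, which counts as one more quark. It places that mass at an
end of the string in every state close to the leading RT.

Sharov \cite{Sh00,Sh13} found by linear analysis and numerical experiments that
the rod with massive ends is stable, while the symmetric Y and q-q-q rotations
are not. Theorem~3 extends the first statement to finite disturbances, including
those that separate the two quarks of a diquark. It does not say that a diquark
forms from a state far above the leading RT.

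The formulas (\ref{rod}) are old, and the concavity of $M^2(J)$ in various meson
models has been stressed by Chen \cite{Chen}. What Theorem~2 adds is that these
properties belong to the true leading RT of each topology considered. Banerjee
et al.\ \cite{BCGM} recently derived concavity of $M(J)$ from duality and
unitarity. The concavity of $M^2(J)$ in (\ref{test}) is stronger, but is
established only for classical strings.

Two of our tools are standard. Inequality (\ref{d}) is a calibration \cite{HL},
and for one massless string it reduces to a proof of Dido's isoperimetric
inequality. Deducing orbital stability from a constrained minimum of the energy
is also a familiar method \cite{CL}.

We have not proved global existence of the motions, nor an analogue of Theorem~3
for the closed string. Quark spins and the quantum intercept \cite{HS,SW3} lie
outside the action considered. Within that action, the leading RT of all five
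string hadron models are now determined exactly.

\end{document}
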